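\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[A short proof of the stability of 3D Couette flow]{A short proof of the nonlinear stability of 3D Couette flow on $\mathbb T\times\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
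Chen, Yang and Yu recently proved that Couette flow on $\T\times\R^2$ is stable for the Navier--Stokes equations under perturbations with $\|u_\ini\|_{H^2}+\|u^\perp_{0,\ini}\|_{\dot B^{-2}_{2,\infty}}\le c_*\nu$. Their argument is built on the streak-adapted coordinates and good unknowns of Wei and Zhang. We give a self-contained proof by a single contraction argument around the unperturbed flow. The main tool is an explicit submultiplicative Fourier weight, which turns the analyticity of the streak into damping of the streamwise frequency $k$ at rate $\sqrt{\nu t}\,|k|$. With this weight the streak is a perturbation at all times, and the problem reduces to one scalar convolution inequality. We recover all the decay estimates of Chen, Yang and Yu, and improve the enhanced-dissipation factor from $\exp(-c\nu^{1/3}t)$ to $\exp(-c\nu^{1/2}t^{3/2})$.
\end{abstract}

\maketitle
\tableofcontents

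\section{Introduction}

\subsection{Background and previous results}

Let $\Omega=\T_x\times\R_y\times\R_z$ with $\T=\R/\Z$, and let $0<\nu\le1$. The velocity field $(y,0,0)+u$ solves the incompressible Navier--Stokes equations with viscosity $\nu$ when
\begin{equation}\label{eq:NS}
\partial_tu-\nu\Delta u+y\partial_xu+u^2e_1+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(0)=u_\ini .
\end{equation}
Superscripts on vectors denote components. As usual, solutions are understood with $\nabla p\in L^2_{\rm loc}([0,\infty);L^2)$. The threshold problem is to find the size of $u_\ini$, in terms of $\nu$, below which $u$ stays small forever. We write
\[
f_0=\int_\T f\,dx,\qquad f_{\neq}=f-f_0,\qquad u^\perp=(u^2,u^3),\qquad \nabla_\perp=(\partial_y,\partial_z),
\]
and refer to $u_0^\perp$, $u^1_0$ and $u_{\neq}$ as the roll, the streak and the nonzero modes. The linearized equation was solved by Kelvin \cite{K}, and it displays three effects.

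\emph{Enhanced dissipation.} The shear moves the wall-normal frequency of a mode with streamwise frequency $k$ at speed $|k|$. Viscosity therefore removes the nonzero modes on the time scale $\nu^{-1/3}$.

\emph{Inviscid damping.} The quantity $\Delta u^2$ is only transported and diffused. Hence $u^2_{\neq}$ decays even when $\nu=0$.

\emph{Lift-up.} The roll adds the term $-t\ee^{\nu t\Delta}u^2_{0,\ini}$ to the streak \cite{EP}. Data of size $\eps$ can thus produce a streak of size $\eps/\nu$, which singles out the scale $\eps\sim\nu$.

On $\T\times\R\times\T$, Bedrossian--Germain--Masmoudi proved stability at the scale $\nu$ for Gevrey data \cite{BGM20}, and at the scale $\nu^{3/2}$ for Sobolev data \cite{BGM17}. Wei--Zhang \cite{WZ} reached the scale $\nu$ in $H^2$, and Chen--Wei--Zhang \cite{CWZ} did the same in a channel with no-slip walls. On $\T\times\R^2$, lift-up at low transverse frequencies is no longer controlled by a Sobolev norm. Chen--Yang--Yu \cite{CYY} identified the norm which does control it,
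\[
\|f\|_{\dot B^{-2}_{2,\infty}(\R^2)}\simeq\sup_{j\in\Z}2^{-2j}\|\wh f\|_{L^2(\mathcal C_j)},\qquad \mathcal C_j=\{\xi\in\R^2:2^j\le|\xi|<2^{j+1}\},
\]
and proved stability at the scale $\nu$ when the initial roll is small in this norm.

Since the streak becomes as large as a small constant, both \cite{WZ} and \cite{CYY} linearize around the moving profile $y+u^1_0(t,y,z)$. This requires adapted coordinates, two successive good unknowns, parabolic correctors and a hierarchy of energies. There are six energies in \cite{CYY}, where the variable-coefficient linear theory is taken from \cite{WZ}. The purpose of this paper is to show that one can linearize around Couette flow itself. No estimate from \cite{WZ} or \cite{CYY} is used below.

\subsection{Main results}

The following is Theorem 1.1 of \cite{CYY}.

\begin{Thm}\label{thm:main}
There are absolute constants $c_*,C>0$ with this property. If $0<\nu\le1$ and the divergence-free field $u_\ini\in H^2(\Omega)$ satisfies
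\[
\eps:=\|u_\ini\|_{H^2(\Omega)}+\|u^\perp_{0,\ini}\|_{\dot B^{-2}_{2,\infty}(\R^2)}\le c_*\nu,
\]
then \eqref{eq:NS} has exactly one solution in $C([0,\infty);H^2)\cap L^2_{\rm loc}([0,\infty);H^3)$, and
\[
\sup_{t\ge0}\|u(t)\|_{H^2}\le C\eps/\nu\le Cc_*.
\]
This solution lies in $C((0,\infty);H^m)$ for every $m$. In particular it lies in $C([\tau_0,\infty);H^4)\cap L^2_{\rm loc}([\tau_0,\infty);H^5)$ for all $\tau_0>0$.
\end{Thm}

The same argument gives Theorem 1.2 of \cite{CYY}, with a faster rate. Set
\[
\omega(t)=\exp\bigl(\nu^{1/2}t^{3/2}/32\bigr).
\]

\begin{Thm}\label{thm:decay}
The solution of Theorem \ref{thm:main} obeys the following bounds, with an absolute constant $C$.
\begin{enumerate}
\item Enhanced dissipation:
\[
\sup_{t\ge0}\omega(t)\|u_{\neq}(t)\|_{L^2}+\nu^{1/6}\|\omega u_{\neq}\|_{L^2(0,\infty;L^2)}+\nu^{1/2}\|\omega\nabla u_{\neq}\|_{L^2(0,\infty;L^2)}\le C\eps .
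\]
\item Inviscid damping:
\[
\|\omega u^2_{\neq}\|_{L^2(0,\infty;H^1)}+\|\omega\,\partial_x\nabla u^2_{\neq}\|_{L^2(0,\infty;L^2)}\le C\eps .
\]
\item Control of the roll and the streak:
\begin{gather*}
\sup_{t\ge0}\Bigl((1+\nu t)\|u_0^\perp(t)\|_{L^2}+\|u_0^\perp(t)\|_{\dot B^{-2}_{2,\infty}}\Bigr)+\nu^{1/2}\|u_0^\perp\|_{L^2(0,\infty;L^2)}\le C\eps,\\
\sup_{t\ge1}\|u^1_0(t)\|_{H^4}+\nu^{1/2}\|\nabla\Delta^2u^1_0\|_{L^2(1,\infty;L^2)}+\nu^{-1}\sup_{t\ge1}\|\partial_tu^1_0(t)\|_{H^2}\le C\eps/\nu .
\end{gather*}
\end{enumerate}
\end{Thm}

\begin{Rem}
In \cite{CYY} the weight is $\ee^{\lambda_*\nu^{1/3}t}$ instead of $\omega$. Since $\nu^{1/3}t\le1+\nu^{1/2}t^{3/2}$, those estimates follow with $\lambda_*=1/32$.
\end{Rem}

\begin{Rem}
The contraction argument uses the Besov hypothesis only to bound $\|u^\perp_{0,\ini}\|_{\dot H^{-1}}$. Global existence and parts (1) and (2) of Theorem \ref{thm:decay} therefore hold with $\dot H^{-1}$ in place of $\dot B^{-2}_{2,\infty}$ in the definition of $\eps$.
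\end{Rem}

\subsection{Main ideas of the proof}

\emph{Analyticity of the streak gives damping.}
For motivation, take $\nu^{-1/3}\le t\le\nu^{-1}$ and put $\sigma\simeq\sqrt{\nu t}$. The streak has size $\eps t\le c_*\sigma^2$, which is large compared with the usual dissipation rate $\nu^{1/3}$ once $t\gg\nu^{-2/3}$. However, diffusion has also made it analytic in a strip of width $\sigma$. A complex shift of $y$ by $\sigma$ adds the damping $\sigma|k|$ to the transport $iky$. A mode damped at this rate lives for a time at most $1/\sigma$, during which the linear flow amplifies it by a factor $O(1/\sigma)$. The effective size of $u^1_0\partial_x$ is then $c_*\sigma^2\cdot\sigma^{-1}|k|=c_*\sigma|k|$, and the damping absorbs it.

\emph{One weight for all modes.}
We implement this with a weight $W=\exp\sqrt{1+Q}$, where $Q$ is a time-dependent nonnegative quadratic form in the frequency. Such a weight is submultiplicative, so it passes through products. A cross term in $Q$ makes $W$ decrease while a mode crosses the region where viscosity is weak, and this produces the damping $\sigma|k|$ (Lemma \ref{lem:W}).

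\emph{One convolution inequality.}
We take time norms separately along each Kelvin mode. This attaches to $u$ a scalar function $E$ of the frequency $\xi=(k,\eta,\ell)$, and all the estimates combine into
\[
E\lesssim E_\ini+\nu^{-1}\,E*\bigl(E/\jp{k,\ell}\bigr).
\]
This inequality closes in $\jp\xi^{-1}L^2$ by Cauchy--Schwarz. Parabolic smoothing is built into $W$, so no higher-order energy and no separate local theory are needed.

The ingredients have precedents. Weights of the type $\ee^{\sqrt t|\xi|}$ go back to Foias--Temam \cite{FT} and Lemari\'e-Rieusset \cite{LR}. Exponential weights adapted to kinetic transport appear in Morimoto--Xu \cite{MX09,MX20}; see also \cite{Luo}. The form $Q$ is modelled on H\'erau's time-weighted functional \cite{H}. Bounded multipliers that decrease along Kelvin modes are used in \cite{BGM17,BVW}, and the complex shift is classical for the Stark operator \cite{AH}. Fourier majorants come from Le Jan--Sznitman \cite{LS}, and the order of the norms from Chemin--Lerner \cite{CL}. The use of extra $(x,z)$-derivatives on $u^\perp$ follows \cite{WZ}. The low-frequency treatment of the roll and the streak is a Fourier-side version of that in \cite{CYY}. What is new here, to our knowledge, is the use of the damping $\sigma|k|$ to make the streak perturbative.

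Section \ref{sec:frame} states the closure estimates and deduces both theorems from them. Sections \ref{sec:lin} and \ref{sec:nl} contain the linear and nonlinear estimates, and Section \ref{sec:closure} combines them.

\section{Weighted framework and proof of the main results}\label{sec:frame}

\subsection{Notation and auxiliary equations}

The notation $f\lesssim g$ means $f\le Cg$ with an absolute constant. Frequencies are $\xi=(k,\eta,\ell)\in2\pi\Z\times\R^2$, so that $k\ne0$ implies $|k|\ge1$. The measure $d\xi$ is counting measure times $(2\pi)^{-2}d\eta\,d\ell$. Put $\jp\xi=(1+|\xi|^2)^{1/2}$ and
\[
\eta_t=\eta-kt,\qquad \xi_t=(k,\eta_t,\ell),\qquad h=h(\xi)=(k^2+\ell^2)^{1/2},\qquad \wt f(t,\xi)=\wh f(t,\xi_t).
\]
Thus $\wt f$ is the Fourier transform of $f(t,x+ty,y,z)$. We have $\wt{fg}=\wt f*\wt g$, $\wt{\nabla f}=i\xi_t\wt f$ and $\|\wt f\|_{L^2_\xi}=\|f\|_{L^2}$. The symbol $\|\cdot\|_p$ always denotes the $L^p(0,\infty)$ norm \emph{in time, at fixed $\xi$}. Pointwise statements in $\xi$ hold almost everywhere.

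Given a force $F$, consider the linear problem
\[
\partial_tw-\nu\Delta w+y\partial_xw+w^2e_1+\nabla p=-F,\qquad\nabla\cdot w=0,\qquad w(0)=u_\ini .
\]
Differentiating $\xi_t\cdot\wt w=0$ in time determines the pressure. With $\PP_t$ the orthogonal projection onto $\xi_t^\perp$, the problem becomes
\begin{equation}\label{eq:ode}
\partial_t\wt w+\nu|\xi_t|^2\wt w=\Bigl(\frac{2k\xi_t}{|\xi_t|^2}-e_1\Bigr)\wt w^2-\PP_t\wt F,\qquad \wt w(0)=\wh u_\ini .
\end{equation}
Conversely, \eqref{eq:ode} gives $(\partial_t+\nu|\xi_t|^2)(\xi_t\cdot\wt w)=0$, so its solution is divergence free. Equation \eqref{eq:NS} is the case $w=u$, $F=u\cdot\nabla u$.

\subsection{The weight and the majorant}

Define the analyticity radius, the growth factor of the streak and the damping rate by
\[
\sigma(t)=\sqrt{\nu(1+t)},\qquad A(t)=\nu^{-1}\min\{\sigma,\sigma^2\},\qquad D(t,\xi)=\nu|\xi_t|^2+\sigma(t)|k| .
\]
The functions $\sigma$ and $A$ are increasing, and
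\begin{equation}\label{eq:A}
1\le A\le1+t,\qquad \min\{t,\sqrt{t/\nu}\}\le A,\qquad (1+\sigma^{-1})A\le2\sigma/\nu .
\end{equation}
The weight is
\[
W(t,\xi)=\exp\sqrt{1+Q(t,\xi)},\qquad Q=\frac{\nu t}5\Bigl(k^2+\ell^2+\Bigl(\eta_t+\frac{kt}4\Bigr)^2+\Bigl(\frac{kt}4\Bigr)^2\Bigr).
\]
We also set
\[
\theta=\nu^{1/2}t^{3/2}|k|,\qquad K(t,s)=\exp\Bigl(-\frac1{1280}\int_s^tD(\tau,\xi)\,d\tau\Bigr).
\]
The next lemma is proved in Section \ref{sec:lin}.

\begin{Lem}\label{lem:W}
We have $W(0,\xi)=\ee$ and, for $0\le s\le t$,
\begin{gather}
W(t,\xi+\zeta)\le W(t,\xi)W(t,\zeta),\label{eq:W1}\\
W(t,\xi)\ge\exp\bigl((\sqrt{\nu t}\,|\xi_t|+\theta)/16\bigr),\label{eq:W2}\\
\frac{W(t,\xi)}{W(s,\xi)}\exp\Bigl(-\nu\int_s^t|\xi_\tau|^2d\tau\Bigr)\le2K(t,s)^2 .\label{eq:W3}
\end{gather}
\end{Lem}

Write $f^\sharp=W|\wt f|$. By \eqref{eq:W1} and the inequalities of Minkowski and H\"older,
\begin{equation}\label{eq:prod}
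(fg)^\sharp\le f^\sharp*g^\sharp,\qquad \|(fg)^\sharp\|_p\le\|f^\sharp\|_{p_1}*\|g^\sharp\|_{p_2}\quad\text{if }\frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
For $g=g(t,\xi)$ and $a\in\mathbb C^3$, put
\[
[g]=\|g\|_\infty+\|D^{1/2}g\|_2,\qquad Za=(ka^1,ha^2,ha^3),
\]
and regard $Z$ also as a Fourier multiplier. The \emph{majorant} of a vector field $u$ is
\[
E_u(\xi)=\begin{cases}
[(Zu)^\sharp],&k\ne0,\\[2pt]
(|\xi|+|\xi|^{-1})\,[(u^\perp)^\sharp]+\jp\xi\,\|(u^1)^\sharp/A\|_\infty,&k=0.
\end{cases}
\]
Let $X$ be the space of real divergence-free fields such that $\wt u$ is measurable, $\wt u(\cdot,\xi)$ is continuous on $[0,\infty)$ for almost every $\xi$, and
\[
\|u\|_X:=\|\jp\xi E_u\|_{L^2_\xi}<\infty .
\]
It is a Banach space, because an absolutely summable series in $X$ converges locally uniformly in $t$ for almost every $\xi$.

\begin{Lem}\label{lem:rec}
Let $u\in X$ and $u_*=u-u^1_0e_1$. If $E\ge E_u$ and $E'=E/\jp h$, then
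\begin{gather}
\|(u^\perp)^\sharp\|_\infty+\nu^{1/2}\|(u^\perp)^\sharp\|_2+\nu^{1/2}\|(\partial_xu)^\sharp\|_2+\|(\sigma|k|)^{1/2}(u^\perp)^\sharp\|_2\lesssim E',\label{eq:r1}\\
\|u_*^\sharp\|_\infty+\nu^{1/2}\|(\nabla u_*)^\sharp\|_2+\|(\sigma|k|)^{1/2}(Zu)^\sharp\|_2\lesssim E,\label{eq:r2}\\
(u^1_0)^\sharp\le AE',\qquad(\nabla u^1_0)^\sharp\le AE .\label{eq:r3}
\end{gather}
\end{Lem}

\begin{proof}
If $k\ne0$, use $h|\wt u^\perp|\le|Z\wt u|$, $|\wt u|\le|k\wt u|\le|Z\wt u|$, $\jp h\le2h$ and $D\ge\nu h^2$. If $k=0$, then $\wt u_*=(0,\wt u^\perp)$ and $D=\nu|\xi|^2$. Use $|\xi|+|\xi|^{-1}\ge\jp\xi\ge\jp h$ and $|\xi|(|\xi|+|\xi|^{-1})=\jp\xi^2$.
\end{proof}

\subsection{Closure estimates and proof of the main results}

For $u,v\in X$, set
\begin{equation}\label{eq:EB}
E=E_u+E_v,\qquad E'=E/\jp h,\qquad B=E*E',\qquad E_\ini=\jp\xi|\wh u_\ini|+\mathbf 1_{k=0}|\xi|^{-1}|\wh u^\perp_\ini| .
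\end{equation}
Let $w$ solve \eqref{eq:ode} with $F=u\cdot\nabla v$. Lemma \ref{lem:nl} below shows that
\begin{equation}\label{eq:F}
\|F^\sharp/A\|_2\lesssim\nu^{-1/2}B,
\end{equation}
so $\wt w$ is well defined and continuous in $t$ wherever $B<\infty$. The two propositions that follow are proved in Section \ref{sec:closure}.

\begin{Prop}\label{prop:zero}
For $k=0$ we have $E_w\lesssim E_\ini+\nu^{-1}B$ and
\begin{equation}\label{eq:roll}
[(w^\perp)^\sharp]\lesssim\varrho:=|\wh u^\perp_\ini|+\nu^{-1}\min\{|\xi|,|\xi|^{-1}\}B .
\end{equation}
\end{Prop}

\begin{Prop}\label{prop:nonzero}
For $k\ne0$ we have $E_w\lesssim E_\ini+\nu^{-1}B$ and
\begin{equation}\label{eq:q}
\bigl\|W^{1/2}|\xi_t|^2\,\wt w^2\bigr\|_\infty\lesssim\jp\xi(E_\ini+\nu^{-1}B).
\end{equation}
\end{Prop}

These are combined with an elementary convolution estimate.

\begin{Lem}\label{lem:conv}
With $M=\|\jp\xi E\|_{L^2}$, we have $\|\jp\xi B\|_{L^2}+\|B\|_{L^\infty}\lesssim M^2$ and $\|E'\|_{L^1}\lesssim M$.
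\end{Lem}

\begin{proof}
Let $J(\xi)=\int\jp{\xi-\zeta}^{-2}\jp{h(\zeta)}^{-2}d\zeta$. Integrate in the second component of $\zeta$, and then apply H\"older's inequality with exponents $3$ and $3/2$ in the other two. This gives
\[
J(\xi)\lesssim\sum_k\int_\R\jp h^{-3}\,d\ell<\infty,
\]
uniformly in $\xi$. Put $g=\jp\xi E$. Cauchy--Schwarz and $\jp\xi^2\le2\jp{\xi-\zeta}^2+2\jp\zeta^2$ yield
\[
\jp\xi^2B(\xi)^2\le2\bigl(J(0)+J(\xi)\bigr)\,(g^2*g^2)(\xi).
\]
Integration gives $\|\jp\xi B\|_{L^2}\lesssim M^2$. Finally, $\|B\|_{L^\infty}\le\|E\|_{L^2}^2$ and $\|E'\|_{L^1}\le J(0)^{1/2}M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the fixed point.}
Summing over the annuli $\mathcal C_j$ with $j<0$ gives $\|\jp\xi E_\ini\|_{L^2}\lesssim\eps$. Write $w=\mathcal Lu_\ini+\mathcal B(u,v)$, where $\mathcal L$ is linear and $\mathcal B$ is bilinear. Apply Propositions \ref{prop:zero} and \ref{prop:nonzero} and Lemma \ref{lem:conv}, first with $u=v=0$, and then with zero data and $\|u\|_X=\|v\|_X=1$. By homogeneity there is an absolute constant $C_0\ge1$ such that
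\[
\|\mathcal Lu_\ini\|_X\le C_0\eps,\qquad\|\mathcal B(u,v)\|_X\le C_0\nu^{-1}\|u\|_X\|v\|_X .
\]
If $c_*\le1/(8C_0^2)$, then $u\mapsto\mathcal Lu_\ini+\mathcal B(u,u)$ is a contraction of the closed ball of radius $2C_0\eps$ in $X$. Let $u$ be its fixed point. From now on we use \eqref{eq:EB} with $v=u$, and put
\begin{equation}\label{eq:H}
H=\jp\xi(E_\ini+E+\nu^{-1}B),\qquad\text{so that}\qquad\|H\|_{L^2}\lesssim\eps .
\end{equation}
By the definition of $E_u$,
\begin{equation}\label{eq:pt}
|\wt u_{\neq}|\le W^{-1}H,\qquad|\wt u_0^\perp|\le W^{-1}\jp\xi^{-2}H,\qquad|\wt u_0^1|\le AW^{-1}\jp\xi^{-2}H .
\end{equation}
By \eqref{eq:W2}, for every $m\ge0$,
\begin{equation}\label{eq:smooth}
|\xi_t|^mW^{-1}\le C_m(\nu t)^{-m/2}.
\end{equation}

\emph{Step 2: regularity and uniqueness.}
Take the scalar product of \eqref{eq:ode} with $\wt u$. Since $\xi_t\cdot\wt u=0$,
\[
\partial_t|\wt u|^2+\nu\jp{\xi_t}^2|\wt u|^2\le3|\wt u|^2+\nu^{-1}\jp{\xi_t}^{-2}|\wt F|^2 .
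\]
On a bounded interval $[0,T]$, the weights $\jp{\xi_t}$ and $\jp\xi$ are comparable and $A\le1+T$. Gronwall's inequality and \eqref{eq:F} give
\[
\jp\xi^2\sup_{t\le T}|\wt u|+\nu^{1/2}\jp\xi^3\|\wt u\|_{L^2(0,T)}\le C_T\bigl(\jp\xi^2|\wh u_\ini|+\nu^{-1}\jp\xi B\bigr)\le C_TH,
\]
where $C_T$ depends only on $T$. By dominated convergence, $u(t,x+ty,y,z)$ is continuous in $t$ with values in $H^2$. The shears act as a strongly continuous group on $H^2$ and $H^3$. Hence $u$ solves \eqref{eq:NS} in $C([0,\infty);H^2)\cap L^2_{\rm loc}([0,\infty);H^3)$, and
\begin{equation}\label{eq:short}
\sup_{t\le1}\|u(t)\|_{H^2}\lesssim\eps .
\end{equation}
By \eqref{eq:pt} and \eqref{eq:smooth}, every norm $\|u(t)\|_{H^m}$ is locally bounded on $(0,\infty)$. Interpolation then gives $u\in C((0,\infty);H^m)$.

If $u'$ is another solution in the stated class, then $d=u-u'$ satisfies
\[
\tfrac12\tfrac{d}{dt}\|d\|_{L^2}^2+\nu\|\nabla d\|_{L^2}^2\le\|d\|_{L^2}^2+(\|u\|_{L^\infty}+\|u'\|_{L^\infty})\|d\|_{L^2}\|\nabla d\|_{L^2}.
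\]
As $H^2\subset L^\infty$, Gronwall's inequality gives $d=0$.

\emph{Step 3: low frequencies.}
In this step $k=0$. We have $\|\varrho\|_{L^2}\lesssim\eps$. Since $\nu^{-1}\|B\|_{L^\infty}\lesssim\eps$ and $\mathcal C_j$ has area $O(2^{2j})$, we also have
\begin{equation}\label{eq:rho}
\|\varrho\|_{L^2(\mathcal C_j)}\lesssim2^{2j}\eps\qquad(j\in\Z).
\end{equation}
Together with \eqref{eq:W2} and $\sum_j2^{4j}\ee^{-2^j\sqrt{\nu t}/8}\lesssim(\nu t)^{-2}$, this gives
\begin{equation}\label{eq:rhodecay}
\|W(t)^{-1}\varrho\|_{L^2}\lesssim\eps(1+\nu t)^{-1}.
\end{equation}
The streak solves $(\partial_t-\nu\Delta)u^1_0=-u^2_0-\nabla_\perp\cdot(u^\perp u^1)_0$. In its Duhamel formula, \eqref{eq:roll} and \eqref{eq:W3} bound the lift-up term by
\[
\int_0^t\ee^{-\nu(t-s)|\xi|^2}|\wt u^2(s)|\,ds\lesssim\varrho\int_0^t\ee^{-\nu(t-s)|\xi|^2}W(s)^{-1}ds\le2t\,W(t)^{-1}\varrho .
\]
By \eqref{eq:rhodecay}, this is $O(\eps/\nu)$ in $L^2$. By Cauchy--Schwarz in time, the $L^2$ norm of the flux term is at most
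\[
\nu^{-1/2}\|u^\perp u^1\|_{L^2(0,t;L^2)}\le\nu^{-1/2}\|u^\perp\|_{L^2(0,\infty;L^\infty)}\sup_{s\le t}\|u^1(s)\|_{L^2}.
\]
Now \eqref{eq:r1} and Lemma \ref{lem:conv} give $\|u^\perp\|_{L^2(0,\infty;L^\infty)}\lesssim\nu^{-1/2}\|E'\|_{L^1}\lesssim\nu^{-1/2}\eps$, and \eqref{eq:pt} gives $\|u^1_{\neq}\|_{L^2}\lesssim\eps$. The finite quantity $Y(t)=\sup_{s\le t}\|u^1_0(s)\|_{L^2}$ therefore satisfies
\[
Y(t)\lesssim\eps/\nu+(\eps/\nu)\bigl(Y(t)+\eps\bigr).
\]
Decreasing $c_*$ if necessary, we obtain $Y(t)\lesssim\eps/\nu$ for all $t$.

\emph{Step 4: the uniform bound.}
Let $t\ge1$, so that $A\le2t$. By \eqref{eq:pt} and \eqref{eq:smooth} with $m=2$,
\[
\|u_{\neq}\|_{H^2}\lesssim\bigl(1+(\nu t)^{-1}\bigr)\eps,\qquad\|u_0^\perp\|_{H^2}\lesssim\eps,\qquad\|\Delta^2u^1_0\|_{L^2}\lesssim t(\nu t)^{-1}\eps .
\]
With Step 3, this gives
\begin{equation}\label{eq:long}
\|u_{\neq}(t)\|_{H^2}+\nu^{-1}\|u_0^\perp(t)\|_{H^2}+\|u^1_0(t)\|_{H^4}\lesssim\eps/\nu\qquad(t\ge1).
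\end{equation}
The theorem follows from \eqref{eq:short} and \eqref{eq:long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
For $k\ne0$, \eqref{eq:W2} gives $W\ge\omega^2$. Thus $\omega\|u_{\neq}\|_{L^2}\lesssim\eps\omega^{-1}$ by \eqref{eq:pt}. Since $\|\omega^{-1}\|_2=C\nu^{-1/6}$, this bounds the first two terms in (1). The third is bounded by \eqref{eq:r2}.

For (2), estimate \eqref{eq:q} gives $\omega|\xi_t|^2|\wt u^2|\lesssim H$ when $k\ne0$. Hence
\[
\bigl\|\omega\,k\,|\xi_t|\,\wt u^2\bigr\|_2\lesssim H\Bigl(\int_\R\frac{k^2\,dt}{k^2+(\eta-kt)^2}\Bigr)^{1/2}=\sqrt\pi\,H .
\]
Take the $L^2_\xi$ norm, and use $\|u^2_{\neq}\|_{H^1}\lesssim\|\partial_x\nabla u^2_{\neq}\|_{L^2}$.

For the roll, \eqref{eq:roll} gives $|\wt u_0^\perp|\lesssim W^{-1}\varrho$. The three bounds in (3) are then \eqref{eq:rhodecay}, \eqref{eq:rho} and \eqref{eq:r1}.

The $H^4$ bound for the streak is in \eqref{eq:long}. By \eqref{eq:pt} and \eqref{eq:W2},
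\[
\nu\int_1^\infty|\xi|^{10}|\wt u^1_0|^2dt\lesssim\nu H^2\int_0^\infty t^2|\xi|^6\ee^{-\sqrt{\nu t}|\xi|/8}dt=C\nu^{-2}H^2,
\]
which gives the bound on $\nabla\Delta^2u^1_0$. Finally,
\[
\partial_tu^1_0=\nu\Delta u^1_0-u^2_0-u_0^\perp\cdot\nabla_\perp u^1_0-\nabla_\perp\cdot(u^\perp_{\neq}u^1_{\neq})_0 .
\]
For $t\ge1$, the first three terms are $O(\eps)$ in $H^2$, by \eqref{eq:long} and because $H^2$ is an algebra. For the last one, \eqref{eq:prod} and Lemma \ref{lem:rec} give $(u^\perp_{\neq}u^1_{\neq})^\sharp\lesssim B$. At $k=0$ and $t\ge1$, \eqref{eq:smooth} gives $\jp\xi^3W^{-1}B\lesssim\nu^{-1}\jp\xi B\le H$. So this term is also $O(\eps)$ in $H^2$.
\end{proof}

\section{Linear estimates}\label{sec:lin}

\subsection{Damping produced by the weight}

\begin{proof}[Proof of Lemma \ref{lem:W}]
Let $\Phi=\sqrt{1+Q}$. For each $t$ there is a linear map $L$ with $\Phi(t,\xi)=|(1,L\xi)|$. Therefore
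\[
\Phi(t,\xi+\zeta)\le|(2,L\xi+L\zeta)|\le\Phi(t,\xi)+\Phi(t,\zeta),
\]
which is \eqref{eq:W1}. Next, expand
\begin{equation}\label{eq:Q}
5Q=\nu\bigl(t|\xi_t|^2+\tfrac12kt^2\eta_t+\tfrac18k^2t^3\bigr),
\end{equation}
and put $r=\bigl(\nu t(|\xi_t|^2+k^2t^2)\bigr)^{1/2}=(\nu t|\xi_t|^2+\theta^2)^{1/2}$. The inequality $\frac12|kt\eta_t|\le\frac34\eta_t^2+\frac1{12}k^2t^2$ gives
\[
r^2/120\le Q\le r^2 .
\]
The lower bound implies \eqref{eq:W2}.

Differentiate \eqref{eq:Q} at fixed $\xi$, using $\partial_t\eta_t=-k$ and then $|kt\eta_t|\le4\eta_t^2+\frac1{16}k^2t^2$:
\[
\partial_tQ=\frac\nu5\Bigl(|\xi_t|^2-kt\eta_t-\frac18k^2t^2\Bigr)\le\nu|\xi_t|^2-\frac{\nu k^2t^2}{80}.
\]
Since $\partial_t\Phi=\partial_tQ/(2\Phi)$ and $\Phi\ge1$,
\[
\partial_t\Phi-\nu|\xi_t|^2\le-\frac12\nu|\xi_t|^2-\frac{\nu k^2t^2}{160\,\Phi}\le-\frac14\nu|\xi_t|^2-\frac{r^2}{160\,t\,\Phi}.
\]
If $\theta\ge1$, then $r\ge\theta\ge1$ and $\Phi\le2r$. In that case $r^2/(t\Phi)\ge\theta/(2t)=\frac12\sqrt{\nu t}\,|k|$. Hence
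\begin{equation}\label{eq:dPhi}
\partial_t\Phi-\nu|\xi_t|^2\le-\frac1{320}\bigl(\nu|\xi_t|^2+\sqrt{\nu t}\,|k|\,\mathbf 1_{\theta\ge1}\bigr).
\end{equation}
On the other hand, $\sigma\le2\sqrt{\nu t}+\sqrt\nu\,\mathbf 1_{t\le1}$ and $\sqrt\nu|k|\le\nu k^2+1$. Thus
\[
D\le2\bigl(\nu|\xi_t|^2+\sqrt{\nu t}\,|k|\,\mathbf 1_{\theta\ge1}\bigr)+b,\qquad b=2\sqrt{\nu t}\,|k|\,\mathbf 1_{\theta<1}+\mathbf 1_{t\le1}.
\]
Because $\partial_t\theta=\frac32\sqrt{\nu t}\,|k|$, we have $\int_0^\infty b\,dt\le7/3$. The right side of \eqref{eq:dPhi} is at most $(b-D)/640$. Integrating from $s$ to $t$ and exponentiating proves \eqref{eq:W3}.
\end{proof}

\begin{Lem}\label{lem:duh}
Fix $\xi\neq0$, and let $f_0\ge0$ and $g\ge0$. If $0\le f(t)\le K(t,0)f_0+\int_0^tK(t,s)g(s)\,ds$, then
\[
[f]\lesssim f_0+\min\bigl\{\|g\|_1,\ \|D^{-1/2}g\|_2\bigr\}.
\]
\end{Lem}

\begin{proof}
The upper bound for $f$ is the solution $Y$ of $Y'+DY/1280=g$ with $Y(0)=f_0$. Hence
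\[
\frac12Y(t)^2+\frac1{1280}\int_0^tDY^2\,ds=\frac12f_0^2+\int_0^tgY\,ds .
\]
Bound the last integral by $\|g\|_1\sup_{[0,t]}Y$ or by $\|D^{-1/2}g\|_2\|D^{1/2}Y\|_{L^2(0,t)}$, and apply Young's inequality.
\end{proof}

\subsection{Kelvin modes}

For $k\ne0$, let $S(t,s)$ be the propagator of the inviscid system
\[
\dot a=\Bigl(\frac{2k\xi_t}{|\xi_t|^2}-e_1\Bigr)a^2 .
\]
It preserves the constraint $\xi_t\cdot a=0$. Since $\partial_t|\xi_t|^2=-2k\eta_t$, it also conserves $|\xi_t|^2a^2$.

\begin{Lem}\label{lem:kelvin}
For $k\ne0$, $0\le s\le t$ and $f\in\mathbb C^3$,
\begin{gather}
|\xi_s|^2\,|(\PP_sf)^2|\le3|\xi_s|\,|Zf|,\label{eq:k0}\\
|ZS(t,s)\PP_sf|\lesssim\min\bigl\{|\xi_s|\,|f|,\ (1+t-s)|Zf|\bigr\}.\label{eq:k1}
\end{gather}
\end{Lem}

\begin{proof}
Let $a(\tau)=S(\tau,s)\PP_sf$ and $m=\min_{s\le\tau\le t}|\xi_\tau|$. The conserved quantity is
\[
q=|\xi_\tau|^2a^2(\tau)=h^2f^2-\eta_s(kf^1+\ell f^3).
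\]
So $|q|\le3|\xi_s||Zf|$, which is \eqref{eq:k0}. Similarly $h|\xi_s\cdot f|\le3|\xi_s||Zf|$, and therefore $a^3(s)=f^3-\ell(\xi_s\cdot f)/|\xi_s|^2$ satisfies $h|a^3(s)|\le4|Zf|$. From $\dot a^3=2k\ell q/|\xi_\tau|^4$ we get
\[
h|a^3(t)-a^3(s)|\le2|q|\int_s^t\frac{|k|\,d\tau}{|\xi_\tau|^2}\le2|q|\int_\R\frac{d\eta'}{\max\{m,|\eta'|\}^2}=\frac{8|q|}m .
\]
Also $|\xi_t||a^2(t)|\le|q|/m$ and $ka^1(t)=-\eta_ta^2(t)-\ell a^3(t)$. Altogether,
\[
|Za(t)|\lesssim\frac{|\xi_s|}m\,|Zf| .
\]
The first bound in \eqref{eq:k1} follows from $|Zf|\le h|f|\le m|f|$. The second follows from $|\xi_s|\le m+|k|(t-s)\le m(1+t-s)$.
\end{proof}

\section{Nonlinear interaction estimates}\label{sec:nl}

Let $u,v\in X$, with the notation \eqref{eq:EB}. Split $F=u\cdot\nabla v=N+R$, where $R$ collects the terms that contain a streak:
\[
N=u^\perp\cdot\nabla_\perp v_*+u^1_{\neq}\,\partial_xv,\qquad R=u^1_0\,\partial_xv+(u^\perp\cdot\nabla_\perp v^1_0)\,e_1 .
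\]

\begin{Lem}\label{lem:nl}
For all $k$,
\begin{equation}\label{eq:n1}
\|N^\sharp\|_2+\|R^\sharp/A\|_2\lesssim\nu^{-1/2}B .
\end{equation}
For $k\ne0$,
\begin{equation}\label{eq:n2}
\|\sigma^{1/2}A^{-1}(ZR)^\sharp\|_2\lesssim|k|^{1/2}B .
\end{equation}
For $k=0$ we have $\wt F^\perp=\wt N^\perp$ and
\begin{equation}\label{eq:n3}
\|(F^\perp)^\sharp\|_1\lesssim\nu^{-1}|\xi|B,\qquad\|(F^1)^\sharp/A\|_2\lesssim\nu^{-1/2}\min\{1,|\xi|\}B .
\end{equation}
\end{Lem}

\begin{proof}
We use \eqref{eq:prod} and Lemma \ref{lem:rec} throughout. In the four terms of $N$ and $R/A$, place
\[
u^\perp,\quad u^1_{\neq},\quad u^1_0/A,\quad\nabla_\perp v^1_0/A
\]
in $L^\infty_t$. Their weighted norms are bounded by multiples of $E'$, $E$, $E'$, $E$. The remaining factors $\nabla_\perp v_*$, $\partial_xv$, $\partial_xv$, $u^\perp$ go in $L^2_t$, with bounds $\nu^{-1/2}$ times $E$, $E'$, $E'$, $E'$. Since $E'\le E$, this proves \eqref{eq:n1}, and hence \eqref{eq:F}.

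For \eqref{eq:n2}, note that a streak has streamwise frequency zero. In each term of $R$ the other factor therefore has the same $k$ as the output. If that factor has frequency $\zeta$, then $h(\xi)\le h(\zeta)+|\xi-\zeta|$. Moreover, $Z$ multiplies the first component only by $k$. Consequently
\[
(ZR)^\sharp\lesssim|k|\Bigl((u^1_0)^\sharp*(Zv)^\sharp+(\nabla u^1_0)^\sharp*(v^\perp)^\sharp+(\nabla v^1_0)^\sharp*(u^\perp)^\sharp\Bigr).
\]
Multiply by $(\sigma|k|)^{1/2}/A$. Bound the first factor of each convolution by \eqref{eq:r3}. Move $(\sigma|k|)^{1/2}$ onto the second factor, and use the last terms of \eqref{eq:r1} and \eqref{eq:r2}. The resulting $L^2_t$ norm is $\lesssim|k|B$, which is \eqref{eq:n2}.

For $k=0$, the term $u^1_0\partial_xv$ does not contribute, so $\wt F^\perp=\wt N^\perp$. Incompressibility of $u$ gives $F^j_0=\nabla_\perp\cdot(u^\perp v^j)_0$. By \eqref{eq:r1} and $(v^1)^\sharp\lesssim AE$,
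\[
\|(u^\perp\otimes v^\perp)^\sharp\|_1\lesssim\nu^{-1}E'*E',\qquad\|(u^\perp v^1)^\sharp/A\|_2\lesssim\nu^{-1/2}E'*E .
\]
Together with \eqref{eq:n1}, these prove \eqref{eq:n3}.
\end{proof}

\section{Closure estimates}\label{sec:closure}

\subsection{Zero-mode estimates}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
For $k=0$ we have $D=\nu|\xi|^2$, and \eqref{eq:ode} reads
\[
(\partial_t+\nu|\xi|^2)\wt w^\perp=-(\PP_t\wt F)^\perp,\qquad(\partial_t+\nu|\xi|^2)\wt w^1=-\wt w^2-\wt F^1,
\]
with $|(\PP_t\wt F)^\perp|\le|\wt F^\perp|$. By Duhamel's formula, \eqref{eq:W3} and Lemma \ref{lem:duh},
\[
[(w^\perp)^\sharp]\lesssim|\wh u^\perp_\ini|+\min\bigl\{\|(F^\perp)^\sharp\|_1,\ \nu^{-1/2}|\xi|^{-1}\|(F^\perp)^\sharp\|_2\bigr\}.
\]
Lemma \ref{lem:nl} now gives \eqref{eq:roll}, and hence $(|\xi|+|\xi|^{-1})[(w^\perp)^\sharp]\lesssim E_\ini+\nu^{-1}B$.

For the streak, Duhamel's formula and \eqref{eq:W3} give
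\[
(w^1)^\sharp(t)\lesssim|\wh u^1_\ini|+\int_0^t(w^2)^\sharp\,ds+\int_0^tK(t,s)(F^1)^\sharp\,ds .
\]
By Cauchy--Schwarz and \eqref{eq:A}, the first integral is at most
\[
\min\bigl\{t,\ |\xi|^{-1}\sqrt{t/\nu}\bigr\}\,[(w^\perp)^\sharp]\le A(t)(1+|\xi|^{-1})\,[(w^\perp)^\sharp].
\]
Since $A$ is increasing, Lemma \ref{lem:duh} and \eqref{eq:n3} bound the second integral by a multiple of
\[
A(t)\,\nu^{-1/2}|\xi|^{-1}\|(F^1)^\sharp/A\|_2\lesssim A(t)\,\nu^{-1}\jp\xi^{-1}B .
\]
Multiply by $\jp\xi/A(t)$ and use $\jp\xi(1+|\xi|^{-1})\le2(|\xi|+|\xi|^{-1})$. This gives $E_w\lesssim E_\ini+\nu^{-1}B$.
\end{proof}

\subsection{Nonzero-mode estimates}

\begin{proof}[Proof of Proposition \ref{prop:nonzero}]
Duhamel's formula for \eqref{eq:ode} is
\[
\wt w(t)=\ee^{-\nu\int_0^t|\xi_\tau|^2d\tau}S(t,0)\wh u_\ini-\int_0^t\ee^{-\nu\int_s^t|\xi_\tau|^2d\tau}S(t,s)\PP_s(\wt N+\wt R)(s)\,ds .
\]
Apply $W(t)Z$ and use \eqref{eq:W3}. For the data and for $N$, use the first bound in \eqref{eq:k1}. For $R$, use the second bound together with
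\[
(1+t-s)K(t,s)\le(1+t-s)\,\ee^{-\sigma(s)(t-s)/1280}\lesssim1+\sigma(s)^{-1}.
\]
We obtain
\[
(Zw)^\sharp(t)\lesssim K(t,0)|\xi||\wh u_\ini|+\int_0^tK(t,s)\Bigl(|\xi_s|N^\sharp+(1+\sigma^{-1})(ZR)^\sharp\Bigr)(s)\,ds .
\]
The viscous part of $D$ handles $N$. By \eqref{eq:n1},
\[
\bigl\|D^{-1/2}|\xi_t|N^\sharp\bigr\|_2\le\nu^{-1/2}\|N^\sharp\|_2\lesssim\nu^{-1}B .
\]
The additional damping $\sigma|k|$ handles the streak. By the last inequality in \eqref{eq:A} and by \eqref{eq:n2},
\[
\bigl\|D^{-1/2}(1+\sigma^{-1})(ZR)^\sharp\bigr\|_2\le\Bigl\|(\sigma|k|)^{-1/2}\frac{2\sigma}{\nu A}(ZR)^\sharp\Bigr\|_2\lesssim\nu^{-1}B .
\]
Lemma \ref{lem:duh} now gives $E_w\lesssim E_\ini+\nu^{-1}B$.

It remains to prove \eqref{eq:q}, which is used only for inviscid damping. The function $q=|\xi_t|^2\wt w^2$ solves
\[
(\partial_t+\nu|\xi_t|^2)q=-|\xi_t|^2(\PP_t\wt F)^2 .
\]
The square root of \eqref{eq:W3} shows that $(W(t)/W(s))^{1/2}\ee^{-\nu\int_s^t|\xi_\tau|^2d\tau}\le2K(t,s)$. So \eqref{eq:k0} and Lemma \ref{lem:duh} yield
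\[
\|W^{1/2}q\|_\infty\lesssim|\xi|^2|\wh u_\ini|+\nu^{-1/2}\|W^{-1/2}(ZF)^\sharp\|_2 .
\]
We claim that the last norm is $\lesssim\nu^{-1/2}\jp\xi B$. For $N$, and for $R$ on $t\le1$ where $A\le2$, this follows from \eqref{eq:n1} and $|Za|\le|\xi||a|$. For $t\ge1$ we have $A\le2t$ and $\sigma\ge\sqrt{\nu t}$, so \eqref{eq:W2} gives
\[
|k|A^2/\sigma\le4\theta/\nu\lesssim W/\nu .
\]
Thus $W^{-1/2}\lesssim\nu^{-1/2}|k|^{-1/2}\sigma^{1/2}A^{-1}$ for $t\ge1$, and \eqref{eq:n2} gives the claim for $R$ there. This proves \eqref{eq:q}.
\end{proof}

\end{document}
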